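\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Ex}[Prop]{Example}
\newtheorem{Problem}[Prop]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rp}{\mathbb RP}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}
\title{Maps to complexes with nilpotent fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

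\begin{abstract}
We prove that a connected CW complex $K$ with nilpotent fundamental group, acting arbitrarily on the higher homotopy groups, is an absolute extensor of a finite-dimensional compactum $X$ if and only if $\dim_{H_n(K)}X\le n$ for all $n\ge1$. Compactness can be dropped when $H_1(K)$ is finitely generated or has rank at most one. This solves the problem of Dydak and Levin on Moore spaces $M(G,1)$. It cannot be dropped for a certain abelian group of rank two. For arbitrary $K$, the validity of the criterion for compacta depends only on $\pi_1(K)$, and we characterize it algebraically when $H_1(K)$ is finitely generated. We also show that, over metrizable spaces, the extension types of countable connected complexes coincide with their nullification classes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a metrizable space and $K$ a CW complex. One writes $X\tau K$, and calls $K$ an \emph{absolute extensor} of $X$, if all maps from closed subsets of $X$ to $K$ extend over $X$. Thus $X\tau S^n$ says that $\dim X\le n$, and $X\tau K(G,n)$ says that $\dim_GX\le n$. For connected $K$ one would like to decide whether $X\tau K$ from the inequalities
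\begin{equation}\tag{$*$}\label{star}
\dim_{H_n(K)}X\le n\quad\text{for all }n\ge1 .
\end{equation}
The model result is due to Dranishnikov \cite{Dr} for compacta and to Dydak \cite{Dy2} for metrizable spaces.

\begin{Thm}\label{DrThm}
$X\tau K$ implies \eqref{star}. The converse holds if $X$ is finite-dimensional and $K$ is simply connected.
\end{Thm}

Cencelj and Dranishnikov \cite{CD} proved the converse for finite-dimensional compacta and \emph{nilpotent complexes}, that is, when $\pi_1(K)$ is nilpotent and acts nilpotently on every $\pi_n(K)$. Cencelj, Dydak, Mitra and Vavpeti\v c obtained it for nilpotent complexes and finite-dimensional metrizable spaces, provided that $H_1(K)$ is finitely generated or torsion \cite{CDMV}, or that $X$ satisfies the first Bockstein theorem \cite{CDMV2}.

Much less is known when the action is not nilpotent. Dydak and Levin settled the case $K=\rp^2$ in \cite{DL1}, and the case $K=S^1\cup_me^2$ in \cite{DL2}, by surgery on projective and lens spaces. In \cite{DL2} they single out the following as the main open question on Moore spaces. Its case $G=\Z_p$ appears in \cite{DL1}.

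\begin{Problem}\label{MooreProblem}
Suppose $K$ is a Moore space of type $(G,1)$ with abelian fundamental group. Does $X\tau K$ hold whenever $X$ is finite-dimensional, metrizable, and $\dim_GX\le1$?
\end{Problem}

Our principal result needs no assumption on the action.

\begin{Thm}\label{IntroThm}
Suppose $X$ is a finite-dimensional metrizable space and $K$ is a connected CW complex with nilpotent fundamental group. Then $X\tau K$ is equivalent to \eqref{star} in each of the following cases:
\begin{itemize}
\item[a.] $X$ is compact;
\item[b.] $H_1(K)$ modulo torsion is a direct sum of groups of rank one (possibly the empty sum);
\item[c.] $K$ is a nilpotent complex.
\end{itemize}
\end{Thm}

It follows from Theorems \ref{MainThm} and \ref{NilThm}, and part b answers Problem \ref{MooreProblem} affirmatively. The other results determine how far such a theorem can go.

\begin{itemize}
\item[1.] For finite-dimensional $X$ and \emph{arbitrary} connected $K$, the relation $X\tau K$ is equivalent to \eqref{star} together with the extendability of maps into loops of $K$ (Theorem \ref{LoopThm}).
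\item[2.] Condition \eqref{star} implies $X\tau K$ for all finite-dimensional compacta if and only if it does so in dimension two. If $H_1(K)$ is finitely generated, this happens exactly when $H_1(K)$ maps non-trivially to every non-trivial quotient of $\pi_1(K)$ (Theorem \ref{RangeThm}). In particular, this decides the question for every finite complex.
\item[3.] Theorem \ref{IntroThm} is false without a, b and c. There is a counterexample with $X$ separable and completely metrizable, $\dim X=3$, and $\pi_1(K)$ torsion-free abelian of rank two (Theorem \ref{Counter}).
\item[4.] For connected $K$ and countable connected $L$, the implication $X\tau L\Rightarrow X\tau K$ holds for all metrizable $X$ if and only if the nullification $P_LK$ is contractible (Theorem \ref{OrderThm}).
\end{itemize}

Here is the idea behind the positive results. Attaching to $K$ a cone over an absolute extensor of $X$ does not affect the relation $X\tau K$. We attach such cones transfinitely, until all maps from a chosen set of absolute extensors to the resulting complex $N$ are inessential. This is the nullification construction of Bousfield \cite{Bo} and Dror Farjoun \cite{DF}. For $K=\rp^2$, it makes the higher homotopy groups of $N$ uniquely $2$-divisible. Whatever the action of $\pi_1(N)$ may be, there is then no obstruction to a map $\rp^\infty\to N$ that is onto on $\pi_1$. That map is inessential, so $N$ is simply connected and ordinary obstruction theory applies.

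\section{Preliminary results}

Throughout, $X$ is metrizable and ``complex'' means CW complex. We use the following standard facts without comment (see \cite{DD,Dr2}). Complexes are absolute neighborhood extensors for metrizable spaces, so extendability of a map depends only on its homotopy class. The relation $X\tau K$ passes to closed subsets of $X$, and to retracts and suspensions of $K$. If $\dim X\le d$, then $X\tau K$ for every $(d-1)$-connected $K$. If $X\tau K(G,n)$, then $X\tau K(G,j)$ for all $j\ge n$.

\begin{Def}
Let $\LL$ be a set of connected complexes. An \emph{$\LL$-chain} is a well-ordered chain of subcomplexes $K_0\subset K_1\subset\dots\subset K_\lambda$, with unions at limit ordinals, in which each $K_{\alpha+1}$ is the mapping cone of a cellular map from a member of $\LL$ to $K_\alpha$. We call $N=K_\lambda$ an \emph{$\LL$-hull} of $K_0$ if every map from a member of $\LL$ to $N$ is null-homotopic.
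\end{Def}

Hulls exist by the small object argument. Take an uncountable regular cardinal $\kappa$ exceeding the number of cells of each member of $\LL$. In each of $\kappa$ rounds, cone off one at a time all homotopy classes of maps from members of $\LL$ to the complex built in the earlier rounds. Any map from a member of $\LL$ to the union has its image in one of the stages, so it is null-homotopic. If $N$ is a hull of a connected complex $K$, then $N$ is connected and $\pi_1(K)\to\pi_1(N)$ is onto.

\begin{Lem}\label{HullLem}
Suppose $X\tau L$ for all $L\in\LL$, and $N$ is an $\LL$-hull of $K$. If a map $f\colon A\to K$, with $A$ closed in $X$, extends to $X\to N$, then it extends to $X\to K$. In particular, $X\tau K$ if the inclusion $K\to N$ is null-homotopic. Moreover, $X\tau K$ is equivalent to $X\tau N$.
\end{Lem}
\begin{proof}
By Lemma \ref{PushLem}, a map $(X,A)\to(N,K)$ can be deformed into $K$ rel $A$, and any map $A\to N$ can be deformed into $K$.
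\end{proof}

Taking $\LL=\{S^k:k\ge2\}$ recovers a well-known fact.

\begin{Cor}\label{DimTwo}
If $\dim X\le2$ and $K$ is connected, then $X\tau K$ is equivalent to $X\tau K(\pi_1(K),1)$.
\end{Cor}

For abelian groups, we write $G\perp\Pi$ if $\Hom(G,\Pi)=\Ext(G,\Pi)=0$. The next lemma is an elementary instance of the desuspension principle for nullifications found in \cite{Bo}.

\begin{Lem}\label{Descent}
Suppose $G$ is abelian, $n\ge1$, and $N$ is a connected complex such that all maps $K(G,j)\to N$, $j\ge n$, are null-homotopic. If $G\perp\pi_k(N)$ for all large $k$, then $G\perp\pi_k(N)$ for all $k>n$. If also $n\ge2$, then $\Hom(G,\pi_n(N))=0$.
\end{Lem}
\begin{proof}
Let $k\ge2$ and assume $G\perp\pi_i(N)$ for all $i>k$. We claim that
$$H^k(K(G,j);\pi_k(N))=0\quad\text{if } j\in\{k-1,k\}\text{ and }j\ge n.$$
Let $N'$ be the $(k-1)$-connected cover of $N$. Any map $c\colon K(G,j)\to K(\pi_k(N),k)$ lifts to $N'$, because the obstructions lie in the groups $H^{i+1}(K(G,j);\pi_i(N))$, $i>k$, which vanish by Lemma \ref{PerpLem}. The lift is null-homotopic in $N$, so it factors up to homotopy through the homotopy fiber of $N'\to N$. That fiber has no homotopy groups in degrees $\ge k-1$, while $K(G,j)$ is $(k-2)$-connected. Hence the lift is null-homotopic, and so is $c$.

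For $j=k$ the claim gives $\Hom(G,\pi_k(N))=0$. For $j=k-1$ it gives $\Ext(G,\pi_k(N))=0$. Now use downward induction on $k$.
\end{proof}

Given a finite-dimensional $X$ and a connected $K$, put
$$\LL_K=\{K(H_i(K),j):j\ge i\ge1\}\cup\{S^k:k\ge\max(2,\dim X)\}.$$
If \eqref{star} holds, all members of $\LL_K$ are absolute extensors of $X$.

\begin{Lem}\label{NullLem}
Suppose $N$ is a connected complex and all maps from members of $\LL_K$ to $N$ are null-homotopic. Then $H_1(K)\perp\pi_k(N)$ for $k\ge2$, and every map $K\to N$ that is trivial on $\pi_1$ is null-homotopic.
\end{Lem}
\begin{proof}
Since $\pi_k(N)=0$ for large $k$, Lemma \ref{Descent} applies to $G=H_n(K)$ for every $n\ge1$. It gives the first assertion, and also
$$\Hom(H_k(K),\pi_k(N))=\Ext(H_{k-1}(K),\pi_k(N))=0\quad(k\ge2).$$
Thus $H^k(K;\pi_k(N))=0$ for $k\ge2$, with constant coefficients. By obstruction theory, all maps from $K$ to the universal cover of $N$ are null-homotopic.
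\end{proof}

Let $B$ be a \emph{locally cyclic} group, that is, a group isomorphic to a subgroup of $\Q$ or of $\Q/\Z$. Write $B$ as an increasing union of cyclic groups $C_0\subset C_1\subset\cdots$ with finite indices $n_i=[C_{i+1}:C_i]$, taking $C_0=0$ if $B$ is torsion. Let $M_B$ be the mapping telescope of maps $S^1\to S^1\to\cdots$ of degrees $n_0,n_1,\dots$, with a disk attached to the first circle if $B$ is torsion. Then $M_B$ is a $2$-dimensional complex with $\pi_1(M_B)=B$ and $H_2(M_B)=0$. For instance, $M_{\Z_m}\simeq S^1\cup_me^2$. Since $M_B$ is $2$-dimensional, every homomorphism $B\to\pi_1(N)$ is induced by a map $M_B\to N$.

\begin{Prop}\label{CyclicProp}
Suppose $B$ is locally cyclic and $\dim_BX\le1$. If $X\tau\Sigma^rM_B$ for some $r$, in particular if $X$ is finite-dimensional, then $X\tau M_B$.
\end{Prop}
\begin{proof}
If $B$ is torsion-free, then $M_B$ is a $K(B,1)$. So let $B$ be torsion, and let $N$ be a hull of $M_B$ with respect to
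$$\{K(B,j):j\ge1\}\cup\{\Sigma^kM_B:k\ge r\}.$$
For $k\geq 3$ we have the universal coefficient sequence
$$0\to\Ext(B,\pi_{k+1}(N))\to[\Sigma^{k-1}M_B,N]_*\to\Hom(B,\pi_k(N))\to0 .$$
It shows that $B\perp\pi_k(N)$ for large $k$, and hence for all $k\ge2$ by Lemma \ref{Descent}. By Lemma \ref{PerpLem}, the order of each $C_i$ is invertible on $\pi_k(N)$. So for \emph{any} action of $B$ on $\pi_k(N)$, the groups $H^j(C_i;\pi_k(N))$ vanish for $j\ge1$. The Milnor sequence of the union $B=\bigcup C_i$ then gives $H^j(B;\pi_k(N))=0$ for $j\ge2$.

The obstructions to realizing the epimorphism $B=\pi_1(M_B)\to\pi_1(N)$ by a map $K(B,1)\to N$ lie in the twisted groups $H^{k+1}(B;\pi_k(N))$, $k\ge2$. Therefore such a map exists. It is null-homotopic, so $N$ is simply connected. Finally, $H^2(M_B;\pi_2(N))=\Ext(B,\pi_2(N))=0$. Hence $M_B\to N$ is null-homotopic, and Lemma \ref{HullLem} applies.
\end{proof}

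Let $H$ be an abelian group with torsion subgroup $T$ and primary components $T_p$. Its \emph{Bockstein basis} $\sigma(H)$ contains $\Q$ if $H\ne T$; it contains $\Z_{(p)}$ if $H/T$ is not $p$-divisible; it contains $\Z_p$ if $T_p$ is not divisible; and it contains $\Z_{p^\infty}$ if $T_p$ is non-zero and divisible. Bockstein's formula
$$\dim_HX=\sup\{\dim_BX:B\in\sigma(H)\}$$
holds for compacta (see \cite{Dr2}). For all metrizable $X$, it holds when $H$ is torsion, and one always has $\dim_HX=\max(\dim_TX,\dim_{H/T}X)$ \cite[Theorem B]{Dy1}.

\begin{Lem}\label{BockLem}
Suppose $H$ is abelian, $\dim_HX\le1$, and $\psi\colon H\to\Gamma$ is a non-trivial homomorphism. If $X$ is compact, or if $H/T$ is a direct sum of groups of rank one, then some locally cyclic group $B$ with $\dim_BX\le1$ maps non-trivially to $\Gamma$.
\end{Lem}
\begin{proof}
Assume first that $\psi$ is non-trivial on some $T_p$. If $T_p$ is divisible, it is a sum of copies of $\Z_{p^\infty}$, and we take $B=\Z_{p^\infty}$. Otherwise take $B=\Z_p$, noting that $\Gamma$ has an element of order $p$.

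In the remaining case $\psi$ factors through $F=H/T$, and $\dim_FX\le1$. If $F$ is a sum of groups of rank one, let $B$ be a summand on which $\psi$ is non-trivial. If $X$ is compact, let $B=\Z[1/p:pF=F]\subset\Q$. Then $\sigma(B)=\sigma(F)$, so $\dim_BX\le1$. As $F$ is a $B$-module, each of its elements lies in the image of a homomorphism $B\to F$.
\end{proof}

\section{Main results}

For a loop $g\colon S^1\to K$, we write $X\tau g$ if $g\circ\phi$ extends over $X$ for every map $\phi\colon A\to S^1$ with $A$ closed in $X$. For the inclusion $\rp^1\to\rp^2$, this relation is an intermediate step in \cite{DL1}.

\begin{Thm}\label{LoopThm}
Suppose $X$ is a finite-dimensional metrizable space, $K$ is a connected complex, and the loops $g_s$ normally generate $\pi_1(K)$. The following conditions are equivalent:
\begin{itemize}
\item[1.] $X\tau K$;
\item[2.] \eqref{star} holds and $X\tau g_s$ for all $s$.
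\end{itemize}
\end{Thm}
\begin{proof}
1)$\implies$2) holds by Theorem \ref{DrThm}.

2)$\implies$1). We may take the loops to be cellular. Attach a $2$-cell to $K$ along each $g_s$ to get a simply connected complex $K'$, and let $N$ be an $\LL_K$-hull of $K'$. Note that we use $\LL_K$ and not $\LL_{K'}$. As $N$ is simply connected, $K\to N$ is null-homotopic by Lemma \ref{NullLem}. Thus any $f\colon A\to K$, with $A$ closed in $X$, extends to $X\to N$. By Lemma \ref{HullLem} it extends to $F\colon X\to K'$.

Let $D_s$ be a smaller concentric closed disk in the $s$-th new cell. There is a retraction $r$ of $K''=K'\setminus\bigcup\operatorname{Int}D_s$ onto $K$ with $r|\partial D_s=g_s$. Since $X\tau g_s$, the restriction of $r\circ F$ to $F^{-1}(\partial D_s)$ extends over $F^{-1}(D_s)$. The sets $F^{-1}(D_s)$ form a discrete family. So these extensions, together with $r\circ F$ on $F^{-1}(K'')$, give a map $X\to K$ extending $f$.
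\end{proof}

\begin{Def}
A group $\pi$ has \emph{property} (R) if its abelianization admits a non-trivial homomorphism to every non-trivial quotient of $\pi$.
\end{Def}

Nilpotent groups and finite solvable groups have property (R), by Lemma \ref{RLem}.

\begin{Thm}\label{MainThm}
Suppose $X$ is a finite-dimensional metrizable space and $K$ is a connected complex whose fundamental group has property {\rm(R)}. If $X$ is compact, or if $H_1(K)$ modulo torsion is a direct sum of groups of rank one, then $X\tau K$ is equivalent to \eqref{star}.
\end{Thm}
\begin{proof}
Assume \eqref{star}. Let $\LL$ consist of $\LL_K$ and of all $M_B$ with $B$ a subgroup of $\Q$ or $\Q/\Z$ such that $\dim_BX\le1$. By Proposition \ref{CyclicProp}, all its members are absolute extensors of $X$. Let $N$ be an $\LL$-hull of $K$.

The group $\pi_1(N)$ is a quotient of $\pi_1(K)$. If it were non-trivial, then (R) and Lemma \ref{BockLem} would give a non-trivial homomorphism $B\to\pi_1(N)$ with $M_B\in\LL$, and so an essential map $M_B\to N$. Hence $N$ is simply connected. Lemmas \ref{NullLem} and \ref{HullLem} give $X\tau K$. The converse is part of Theorem \ref{DrThm}.
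\end{proof}

\begin{Cor}
Problem \ref{MooreProblem} has a positive answer for every $G$ and every Moore space of type $(G,1)$ with abelian fundamental group.
\end{Cor}
\begin{proof}
We have $\pi_1(K)=G$, and $H_2(K)=0$ maps onto $H_2(G)=\Lambda^2G$. So $G\otimes\Q$ has dimension at most one, and Theorem \ref{MainThm} applies.
\end{proof}

The main theorem of \cite{DL1} fails for infinite-dimensional spaces \cite{L2}. Proposition \ref{CyclicProp} and Theorem \ref{DrThm} replace finite-dimensionality by a condition that is also necessary.

\begin{Cor}
Let $M=S^1\cup_me^2$ with $m\ge2$, for example $M=\rp^2$. For any metrizable $X$, one has $X\tau M$ if and only if $\dim_{\Z_m}X\le1$ and $X\tau\Sigma^rM$ for some $r$.
\end{Cor}

The next theorem removes the restrictions on $H_1(K)$ and on $X$ made in \cite{CDMV,CDMV2}. Related homotopy-theoretic results on nilpotent spaces can be found in \cite{CDFS}.

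\begin{Thm}\label{NilThm}
If $X$ is a finite-dimensional metrizable space and $K$ is a nilpotent complex, then $X\tau K$ is equivalent to \eqref{star}.
\end{Thm}
\begin{proof}
Assume \eqref{star} and let $N$ be an $\LL_K$-hull of $K$. Put $H=H_1(K)$, $P=K(H,1)$ and $\Gamma=\pi_1(N)$. As before, it suffices to show $\Gamma=1$. Since $\pi_1(K)$ has property (R) and $P\in\LL_K$, it is enough to realize every homomorphism $\psi\colon H\to\Gamma$ by a map $P\to N$.

Turn $K\to K(\Gamma,1)$ and $N\to K(\Gamma,1)$ into fibrations and pull them back along the map $P\to K(\Gamma,1)$ given by $\psi$. We get a fibration $q\colon E\to P$ with connected fiber $F$, a fibration $E'\to P$ whose fiber is the universal cover of $N$, and a map $w\colon E\to E'$ over $P$. A fibration of nilpotent spaces with connected fiber is nilpotent. Hence $\Gamma$, and therefore $H$, acts nilpotently on each $H_i(F)$ \cite[Ch.~II, \S\S4--5]{BK}.

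Let $\Pi=\pi_k(N)$ with $k\ge2$, regarded for now as a constant coefficient group. By Lemmas \ref{NullLem} and \ref{PerpLem}, $H\perp H^i(F;\Pi)$. The action of $H$ on $H^i(F;\Pi)$ is nilpotent, and we claim it is trivial. Otherwise there is a non-fixed element $a$ such that all $ha-a$ are fixed, and then $h\mapsto ha-a$ is a non-zero homomorphism $H\to H^i(F;\Pi)$. By Lemma \ref{PerpLem}, the Serre spectral sequence of $q$ is now concentrated in its zeroth column. So $H^*(E;\Pi)\to H^*(F;\Pi)$ is an isomorphism.

Consider the map $j=(q,\mathrm{id})\colon E\to P\times E$ over $P$. On fibers it is the inclusion $F\to E$. Comparing Serre spectral sequences, we see that $j$ induces an isomorphism on cohomology with coefficients in any local system with stalk $\Pi$ pulled back from $P$. The obstructions to extending $w$ along $j$ to a map $P\times E\to E'$ over $P$ lie in the relative cohomology groups of $j$ with such coefficients, so they vanish. Restricting the extension to $P\times\{pt\}$ gives a section of $E'\to P$, and thus a map $P\to N$ realizing $\psi$.
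\end{proof}

\section{The role of the fundamental group}

Here we determine the complexes for which \eqref{star} is sufficient on compacta. The test spaces are variants of Pontryagin's surfaces. Fix an abelian group $H$, and let $B_1,B_2,\dots$ list each member of $\sigma(H)$ infinitely often. If $H=0$, let all $B_i$ be $0$. If $B_i=\Z_{p^\infty}$, let $b_i\in B_i$ have order $p^i$. Otherwise $B_i$ is a ring, and we let $b_i$ be its unit. Choose a $2$-dimensional simplicial complex $M_i\simeq M_{B_i}$, finite if $B_i$ is finite, containing a copy of $\partial\Delta^2$ that represents $b_i$.

\begin{Def}
An \emph{$H$-tower} is an inverse sequence of compact polyhedra $P_0\leftarrow P_1\leftarrow\cdots$, with $P_0$ the disk $D^2$, built as follows. Triangulate $P_{i-1}$ so that $S^1=\partial D^2$ is a subcomplex and the images of simplices in each $P_j$, $j<i$, have diameter less than $1/i$. Choose a finite subcomplex $M_i'$ of $M_i$ containing $\partial\Delta^2$. Obtain $P_i$ by replacing each $2$-simplex $\Delta$ with a copy of $M_i'$ attached along $\partial\Delta$. The bonding map is the identity on the $1$-skeleton of $P_{i-1}$ and sends that copy into $\Delta$.
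\end{Def}

The limit $Y$ of a tower is a compactum of dimension at most $2$. It contains $S^1$, and the projections $p_i\colon Y\to P_i$ are the identity on $S^1$. Any map from $Y$ to a complex factors up to homotopy through some $p_i$. So a loop that extends over $Y$ extends over some $P_i$.

\begin{Lem}\label{TowerLem}
The limit $Y$ of any $H$-tower satisfies $\dim_HY\le1$.
\end{Lem}
\begin{proof}
Let $B\in\sigma(H)$ and $f\colon A\to K(B,1)$, with $A$ closed in $Y$. Up to homotopy, $f=g\circ p_j|A$ for some $j$ and some map $g$ defined on a compact neighborhood $D$ of $p_j(A)$. If $B=\Z_{p^\infty}$, view $K(B,1)$ as the increasing union of the $K(\Z_{p^k},1)$, and let $K'=K(\Z_{p^k},1)$ contain $g(D)$. Otherwise let $K'=K(B,1)$ and $k=0$.

Choose $i>\max(j,k)$ with $B_i=B$, so large that the union $E$ of the simplices of $P_{i-1}$ meeting $p_{i-1}(A)$ is mapped into $D$. Extend the resulting map $E\to K'$ over the $1$-skeleton of $P_{i-1}$, with values in $K'$.

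We now define a map $P_i\to K(B,1)$. Over $E$ and the $1$-skeleton, compose with the bonding map. The boundary of any other $2$-simplex represents some $c\in\pi_1(K')\subset B$. By the choice of $b_i$, an endomorphism of $B$ sends $b_i$ to $c$. So the map on that boundary extends over $M_i$, and hence over $M_i'$. Composing with $p_i$ gives an extension of $g\circ p_j|A$ over $Y$. Thus $\dim_BY\le1$, and Bockstein's formula applies.
\end{proof}

\begin{Thm}\label{RangeThm}
Let $K$ be a connected complex, $\pi=\pi_1(K)$ and $H=H_1(K)$. The following conditions are equivalent:
\begin{itemize}
\item[1.] \eqref{star} implies $X\tau K$ for all finite-dimensional compacta $X$;
\item[2.] $\dim_HY\le1$ implies $Y\tau K(\pi,1)$ for all compacta $Y$ with $\dim Y\le2$.
\end{itemize}
In particular, condition 1 depends only on $\pi$. If $H$ is finitely generated, they are also equivalent to each of the following:
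\begin{itemize}
\item[3.] $\pi$ has property {\rm(R)};
\item[4.] \eqref{star} implies $X\tau K$ for all finite-dimensional metrizable $X$.
\end{itemize}
\end{Thm}
\begin{proof}
1)$\implies$2). Such a $Y$ satisfies \eqref{star}, so Corollary \ref{DimTwo} applies.

2)$\implies$1). Suppose a finite-dimensional compactum $X$ satisfies \eqref{star} but not $X\tau K$. By Theorem \ref{LoopThm}, there are $g\colon S^1\to K$ and $\phi\colon A\to S^1$, with $A$ closed in $X$, such that $g\circ\phi$ does not extend over $X$. We build an $H$-tower together with extensions $\phi_i\colon X\to P_i$ of $\phi$.

The map $\phi_0$ exists because $P_0$ is a disk. Given $\phi_{i-1}$, triangulate $P_{i-1}$ as required. By Bockstein's formula and Proposition \ref{CyclicProp}, $X\tau M_i$. So for each $2$-simplex $\Delta$, the map $\phi_{i-1}^{-1}(\partial\Delta)\to\partial\Delta\subset M_i$ extends over $\phi_{i-1}^{-1}(\Delta)$. By compactness, all these extensions take values in one finite subcomplex $M_i'\supset\partial\Delta^2$. Use it to form $P_i$, and paste the extensions with $\phi_{i-1}$ over the $1$-skeleton to get $\phi_i$.

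The loop $g$ extends over no $P_i$, since otherwise $g\circ\phi$ would extend over $X$. So it does not extend over the limit $Y$. By Lemma \ref{TowerLem} and Corollary \ref{DimTwo}, this contradicts 2).

2)$\implies$3), for $H$ finitely generated. If $H$ is infinite, it maps onto $\Z$ and (R) is clear. Let $H$ be finite, and suppose $\Gamma\ne1$ is a quotient of $\pi$ that receives no non-trivial homomorphism from $H$. Each $B_i$ is a quotient of $H$, so all maps $M_i\to K(\Gamma,1)$ are null-homotopic. Take the tower with $M_i'=M_i$. For any map $P_i\to K(\Gamma,1)$, the restriction to the $1$-skeleton of $P_{i-1}$ then extends over $P_{i-1}$. By induction, the restriction to $S^1$ is null-homotopic. Hence a loop in $K(\pi,1)$ that is non-trivial in $\Gamma$ does not extend over $Y$, contradicting 2).

3)$\implies$4) follows from Theorem \ref{MainThm}, and 4)$\implies$1) is trivial.
\end{proof}

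Condition 2 was studied by Mitra \cite{Mi}, who verified it for nilpotent groups and finite solvable groups, and gave an infinite solvable counterexample. By Theorem \ref{RangeThm}, the criterion fails for \emph{every} complex whose fundamental group is non-trivial and torsion-free with finite abelianization. The Hantzsche--Wendt group is a metabelian group of this kind.

For infinitely generated $H$ we do not have a comparably simple algebraic form of condition 2. Property (R) is then sufficient but not necessary.

\begin{Ex}
Let $\pi=\Q\times A_\infty$, where $A_\infty$ is the simple group of finitely supported even permutations of $\mathbb N$. Then $H=\Q$. A permutation moving exactly $s>0$ points is not an $s!$-th power, since any root preserves its support. So $\Hom(\Q,A_\infty)$ is trivial and (R) fails.

Nevertheless, condition 1 holds. Let $X$ be a finite-dimensional compactum satisfying \eqref{star}. Loops in the factor $\Q$ factor through the absolute extensor $M_\Q$. By Theorem \ref{LoopThm}, it remains to check $X\tau g$ for a $3$-cycle $g$. Compose $\phi\colon A\to S^1$ with the product of the first circles of the two telescopes in $M_\Q\vee M_\Q$. This wedge is an absolute extensor of $X$, so the composite extends over $X$, with values in a wedge of two finite telescopes. There the loop is $x^ky^k$, for free generators $x,y$ and some $k\geq1$. For an odd prime $p>k$, the element $g$ is a product of two $p$-cycles, and these are $k$-th powers in $A_\infty$. So the finite wedge maps to $K$ with $x^ky^k$ going to $g$, and $g\circ\phi$ extends.
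\end{Ex}

\section{Non-compact spaces}

Let $L$ be a connected complex. A connected complex $N$ is \emph{$L$-null} if all maps $\Sigma^iL\to N$, $i\ge0$, are null-homotopic. Equivalently, $N\to\Map(L,N)$ is a weak equivalence. The \emph{nullification} $P_LK$ is a $\{\Sigma^iL:i\ge0\}$-hull of $K$.

Given a countable $L$ and a non-contractible $L$-null $N$, we construct a space that has $L$, but not $N$, as an absolute extensor. The use of contractible mapping spaces for such a purpose goes back to the compacta of Dydak and Walsh \cite{DW} and Levin \cite{L1}. Here completeness takes the place of compactness, in Lemma \ref{NbhdLem}.

Fix such $L$ and $N$, and an essential map $u\colon S^n\to N$. A map between spaces of CW homotopy type is an \emph{$N$-equivalence} if it induces a weak equivalence on $\Map(-,N)$. We need three standard facts.
\begin{itemize}
\item[(E1)] Homotopy equivalences and projections $V\times L\to V$ are $N$-equivalences, and $N$-equivalences have the two-out-of-three property.
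\item[(E2)] Let $f\colon E\to V$ be a map of ANRs with open covers $\{E_s\}$ and $\{V_s\}$ such that $f(E_s)\subset V_s$. If all the maps $E_{s_1}\cap\dots\cap E_{s_k}\to V_{s_1}\cap\dots\cap V_{s_k}$, $k\geq1$, are $N$-equivalences, then so is $f$. Indeed, $E$ and $V$ are the homotopy colimits of these intersections \cite[\S4]{Se}.
\item[(E3)] A map from an arbitrary subset of an ANR to a space of CW homotopy type is homotopic to one that extends over an open neighborhood \cite[Ch.~I, \S4]{MS}.
\end{itemize}

A countable complex is homotopy equivalent to a Hilbert cube manifold $M$, and $M\times[0,1)$ embeds as an open subset of the Hilbert cube $I^\infty$ \cite{Ch}. So we replace $L$ by an open subset of $I^\infty$. Put
$$Z=D^{n+1}\times I^\infty\times I^\infty\times\cdots,$$
with coordinates $z_0,z_1,\dots$ and metric $\sum2^{-j}d_j$, where $d_j\le1$. A subset of $Z$, or a map defined on a subset, has \emph{level $i$} if it depends only on $z_0,\dots,z_i$. Call a sequence $Z=W_0\supset W_1\supset\cdots$ \emph{admissible} if each $W_i$ is open of level $i$, and the inclusion $V\cap W_{i+1}\to V$ is an $N$-equivalence for every open $V\subset W_i$ of level $i$.

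\begin{Lem}\label{StepLem}
Suppose $W$ is open in $Z$, $D$ is closed in $W$, and $h\colon D\to L$ is a map, all of level $i$. There is an open $W'\subset W$ of level $i+1$ such that:
\begin{itemize}
\item[a.] $h|D\cap W'$ extends to a map $W'\to L$ of level $i+1$;
\item[b.] $V\cap W'\to V$ is an $N$-equivalence for all open $V\subset W$ of level $i$.
\end{itemize}
\end{Lem}
\begin{proof}
Regard sets of level $i$ as sets of points $x=(z_0,\dots,z_i)$, write $y=z_{i+1}$, and ignore the later coordinates. Extend $h$ over an open neighborhood $U$ of $D$ in $W$. Let $T$ be the open set of all $(x,y)\in U\times I^\infty$ such that the segment from $h(x)$ to $y$ lies in $L$. Put
$$W'=T\cup\big((W\setminus D)\times L\big).$$
The coordinate $y$ maps $W'$ to $L$. Over $D$ it is homotopic to $h$ along segments, which gives a.

For b, cover $V$ by $V\cap U$ and $V\setminus D$. Cover the part of $W'$ over $V$ by the part of $T$ over $V\cap U$ and by $(V\setminus D)\times L$. These two sets meet in the part of $T$ over $(V\cap U)\setminus D$. The projection $T\to U$ is a homotopy equivalence over every open subset of $U$, since $T$ deforms fiberwise onto the graph of $h$. Apply (E1) and (E2).
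\end{proof}

The reduction to countably many extension problems in the next proof is in the spirit of Olszewski's completion theorem \cite{Ol}.

\begin{Lem}\label{BookLem}
There is an admissible sequence whose intersection $X$ satisfies $X\tau L$.
\end{Lem}
\begin{proof}
Fix a countable base $\mathcal O$ of $Z$ consisting of sets of finite level. For each $O\in\mathcal O$, fix a continuous function $\lambda_O\ge0$ of finite level that is positive exactly on $O$. Let $\KK$ be the countable family generated by $\emptyset$ and the closures of the basic sets under finite unions and intersections. Call a map $C\to L$, with $C\in\KK$, \emph{elementary} if it is given by a formula
\begin{equation}\label{elem}
\textstyle\sum_m\lambda_{O_m}e_m\big/\sum_m\lambda_{O_m}
\end{equation}
with finite sums, where the $O_m$ cover $C$ and the $e_m$ belong to a fixed countable dense subset of $L$. There are countably many elementary maps.

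We construct the $W_i$ together with countable families $\PP_i$ of level $i$ maps from closed subsets of $W_i$ to $L$, so that:
\begin{itemize}
\item[(i)] $\PP_i$ contains the restrictions to $W_i$ of all members of $\PP_{i-1}$ and of all elementary maps of level $i$;
\item[(ii)] $\PP_i$ is closed under restriction to level $i$ members of $\KK$, and under pasting finitely many maps that agree on overlaps;
\item[(iii)] for each $h\in\PP_i$, some $\PP_j$ with $j>i$ contains a map defined on all of $W_j$ that agrees with $h$ where both are defined.
\end{itemize}
To pass from $i$ to $i+1$, apply Lemma \ref{StepLem} to one member of $\PP_i$, put the resulting extension in $\PP_{i+1}$, and close up under (i) and (ii). A diagonal enumeration ensures that the restriction of every member of every $\PP_i$ is treated at some step. This gives (iii).

Let $f\colon A\to L$ with $A$ closed in $X$. By (E3) we may assume that $f$ is defined on an open set $G\supset A$ of $Z$. Since $G$ is locally compact and $\sigma$-compact, it has arbitrarily fine locally finite covers $\{O_m\}$ by basic sets. Use a metric on $I^\infty$ with convex balls. Choose the cover and the points $e_m$ so that, for each $x\in O_m$, the point $e_m$ lies in the largest open ball about $f(x)$ contained in $L$. Formula \eqref{elem} then defines a map $f'\colon G\to L$ homotopic to $f$ along segments. Its restriction to any member of $\KK$ contained in $G$ is elementary.

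The set $Y=Z\setminus(\overline A\setminus G)$ is open and contains $X$. Take a proper map $\rho\colon Y\to[0,\infty)$. For $k\ge0$, choose $Y_k,C_k\in\KK$ with
$$\rho^{-1}[k,k+1]\subset Y_k\subset\rho^{-1}(k-\tfrac12,k+\tfrac32),\qquad \overline A\cap Y_k\subset C_k\subset G\cap Y_k.$$
Then $Y_k\cap Y_l=\emptyset$ for $|k-l|>1$. The set $A'=\bigcup C_k$ contains $A$, and each $f_k=f'|A'\cap Y_k$ is elementary.

For even $k$, (i)--(iii) give a map $g_k\colon Y_k\cap W_j\to L$ in some $\PP_j$ that agrees with $f_k$. For odd $k$, the maps $g_{k-1}$, $f_k$ and $g_{k+1}$, restricted to $W_j$ for large $j$, paste to a member of $\PP_j$. So (iii) gives a map $g_k$ on $Y_k\cap W_{j'}$, for some $j'$, that agrees with all three. The maps $g_k|X\cap Y_k$ are defined on a locally finite closed cover of $X$ and agree on overlaps. They paste to an extension of $f'|A$.
\end{proof}

\begin{Lem}\label{NbhdLem}
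Let $X$ be the intersection of an admissible sequence, and let $U$ be an open neighborhood of $X$ in $Z$. There is an open $T\subset U$ such that $V\cap T\to V$ is an $N$-equivalence for all open $V\subset Z$ of level $0$.
\end{Lem}
\begin{proof}
Let $U_i$ be the largest open subset of $U$ of level $i$. These sets increase and their union is $U$. Put $O_i=U_i\cap W_i$ and $T_i=\bigcup_{j\ge i}O_j$. Then
$$T_i\subset W_i,\qquad T_i=O_i\cup T_{i+1},\qquad O_i\cap T_{i+1}=O_i\cap W_{i+1}.$$
Call an open set $V\subset W_i$ of level $i$ \emph{$i$-bad} if $V\cap T_i\to V$ is not an $N$-equivalence. We take $T=T_0$, and we must show that no set is $0$-bad.

Let $V\subset W_i$ be open of level $i$. By admissibility, $V\cap O_i\cap W_{i+1}\to V\cap O_i$ is an $N$-equivalence. By (E2) and the displayed identities, so is $V\cap T_{i+1}\to V\cap T_i$. The inclusion $V\cap W_{i+1}\to V$ is an $N$-equivalence too. Hence, by two-out-of-three, if $V$ is $i$-bad then $V\cap W_{i+1}$ is $(i+1)$-bad.

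Next, cover an $i$-bad set $V$ by open sets of level $i$ that have diameter at most $2^{1-i}$ and closure contained in $V$. By (E2), some finite intersection of them is $i$-bad.

Starting from a $0$-bad set and alternating these two steps, we get $i$-bad sets $V_i$ with $\overline{V_{i+1}}\subset V_i$ and diameters tending to $0$. Bad sets are non-empty, so the $V_i$ have a common point $x$. It lies in $X$, and hence in some $U_j$. For large $i$ we then have $V_i\subset U_j\cap W_i\subset T_i$. So $V_i$ is not $i$-bad, a contradiction.
\end{proof}

\begin{Prop}\label{Realize}
Suppose $L$ is a countable connected complex and $N$ is $L$-null and not contractible. There is a separable completely metrizable space $X$ such that $X\tau L$ holds and $X\tau N$ fails.
\end{Prop}
\begin{proof}
Take $X$ from Lemma \ref{BookLem}. It is a $G_\delta$ subset of the compactum $Z$. Define $v(z)=u(z_0/|z_0|)$ for $|z_0|\ge1/2$, and let $R=\{z\in Z:|z_0|>3/4\}$. The map $v|R$ is essential.

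If $X\tau N$, there is a map $X\to N$ that agrees with $v$ where $|z_0|\ge1/2$. Together with $v|R$, it defines a continuous map on $X\cup R$. By (E3), there are an open $U\supset X\cup R$ and a map $F\colon U\to N$ with $F|R\simeq v|R$. Take $T\subset U$ from Lemma \ref{NbhdLem}. Since $T\to Z$ is an $N$-equivalence and $Z$ is contractible, $F|T$ is null-homotopic. Hence so is $v|R\cap T$. Since $R\cap T\to R$ is an $N$-equivalence, $v|R$ is null-homotopic, a contradiction.
\end{proof}

\begin{Thm}\label{OrderThm}
Suppose $K$ and $L$ are connected complexes and $L$ is countable. The following conditions are equivalent:
\begin{itemize}
\item[1.] $P_LK$ is contractible;
\item[2.] $X\tau L$ implies $X\tau K$ for all metrizable $X$;
\item[3.] $X\tau L$ implies $X\tau K$ for all separable completely metrizable $X$.
\end{itemize}
\end{Thm}
\begin{proof}
If $X\tau L$, then $X\tau K$ is equivalent to $X\tau P_LK$ by Lemma \ref{HullLem}. This gives 1)$\implies$2). Together with Proposition \ref{Realize} for $N=P_LK$, it also gives 3)$\implies$1). The implication 2)$\implies$3) is trivial.
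\end{proof}

\begin{Thm}\label{Counter}
There are a connected complex $K$, with $\pi_1(K)$ torsion-free abelian of rank two, and a $3$-dimensional separable completely metrizable space $X$, such that \eqref{star} holds and $X\tau K$ fails.
\end{Thm}
\begin{proof}
Take the group $G$ and the $G$-module $J$ of Lemma \ref{GroupLem}. Let $K$ have $\pi_1(K)=G$, $\pi_2(K)=J$, no other homotopy groups, and a non-zero Postnikov invariant $\kappa\in H^3(G;J)$. The exact sequence $H_0(G;J)\to H_2(K)\to H_2(G)\to0$ shows that $H_2(K)=\Lambda^2G$. We claim that $K$ is null with respect to the countable complex
$$L=K(G,1)\vee K(\Lambda^2G,2)\vee S^3.$$

The universal cover of $K$ is $K(J,2)$. So a map from a simply connected complex $C$ to $K$ is null-homotopic whenever $\Hom(H_2(C),J)=0$. The groups $G$ and $\Lambda^2G$ are $2$-divisible and $2J=0$. This disposes of all the wedge summands and their suspensions, except for $K(G,1)$ itself.

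A map $K(G,1)\to K$ induces an endomorphism $\psi$ of $G$ with $\psi^*\kappa=0$. If $\psi\ne0$, it is an isomorphism onto a subgroup of odd index. By transfer, restriction to such a subgroup is injective on $H^3(G;J)$, a contradiction. So $\psi=0$ and the map lifts to $K(J,2)$. The lift is null-homotopic, since $K(G,1)$ has trivial reduced homology mod $2$. This proves the claim.

Proposition \ref{Realize} gives $X$ with $X\tau L$ but not $X\tau K$. The first relation implies $\dim_GX\le1$, $\dim_{H_2(K)}X\le2$ and $\dim X\le3$, so \eqref{star} holds. By Corollary \ref{DimTwo}, $\dim X=3$.
\end{proof}

Among examples with abelian fundamental group, the rank is the least possible by Theorem \ref{MainThm}, and the dimension is the least possible by Corollary \ref{DimTwo}.

\section{Appendix A}

This appendix supplies the deformation result behind Lemma \ref{HullLem}. For a single cone it is a familiar argument in extension theory. The limit ordinals need care because $X$ is not assumed compact.

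\begin{Lem}\label{PushLem}
Suppose $X\tau L$ for all $L\in\LL$, and $K_0\subset\dots\subset K_\lambda$ is an $\LL$-chain. If $A\subset Y$ are closed in $X$, then every map $f\colon(Y,A)\to(K_\lambda,K_0)$ is homotopic rel $A$ to a map into $K_0$.
\end{Lem}
\begin{proof}
We use induction on $\lambda$. Suppose $\lambda=\alpha+1$ and $K_\lambda=K_\alpha\cup\operatorname{Cone}(L)$. Let $C$ be the closed half of the cone containing the vertex, and let $L'\cong L$ be its base. The restriction $f^{-1}(L')\to L'$ extends to a map $f^{-1}(C)\to L'$. As $C$ is contractible, this extension is homotopic in $C$ to $f|f^{-1}(C)$ rel $f^{-1}(L')$. So $f$ deforms rel $A$ into a mapping cylinder, then into $K_\alpha$, and then into $K_0$ by induction.

Now let $\lambda$ be a limit ordinal. Each point of $Y$ has a neighborhood that is mapped into a finite subcomplex, since otherwise the image of some convergent sequence would meet infinitely many open cells. By paracompactness, there is a locally finite open cover $\{V_\alpha\}_{\alpha<\lambda}$ of $Y$ with $f(\overline{V_\alpha})\subset K_\alpha$. Choose continuous functions $t_\alpha\colon Y\to[0,1]$, supported in $V_\alpha$, such that the sets $t_\alpha^{-1}(1)$ cover $Y$.

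We define maps $f_\alpha$, $\alpha\le\lambda$, with $f_0=f$ and $f_\alpha(y)\in\{f(y)\}\cup K_\alpha$ for all $y$. Given $f_\alpha$, we have $f_\alpha(\overline{V_\alpha})\subset K_\alpha$. By induction there is a homotopy $h_\alpha\colon\overline{V_\alpha}\times I\to K_\alpha$ from $f_\alpha|\overline{V_\alpha}$ to a map into $K_0$, stationary at all points that $f_\alpha$ sends to $K_0$. Put $f_{\alpha+1}(y)=h_\alpha(y,t_\alpha(y))$ on $\overline{V_\alpha}$, and $f_{\alpha+1}=f_\alpha$ elsewhere. Near any point only finitely many steps change the map. So at a limit ordinal we can take the eventual value, and it is continuous.

By construction, $f_\lambda(Y)\subset K_0$. For each $y$, concatenate the paths $h_\alpha(y,\cdot)|[0,t_\alpha(y)]$ in increasing order of $\alpha$, and rescale the total length $\sum t_\alpha(y)\ge1$ to $1$. Locally this is a finite concatenation, so it is a homotopy rel $A$ from $f$ to $f_\lambda$.
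\end{proof}

\section{Appendix B}

Here we collect the algebraic facts used above.

\begin{Lem}\label{PerpLem}
Suppose $G\perp\Pi$. Let $S$ be the set of primes $p$ such that $G$ is not uniquely $p$-divisible. With constant coefficients throughout:
\begin{itemize}
\item[a.] $\Pi$ is uniquely $p$-divisible for all $p\in S$;
\item[b.] $\tilde H^*(K(G,n);\Pi)=0$ for all $n\ge1$;
\item[c.] $G\perp H^i(F;\Pi)$ for every complex $F$ and every $i$.
\end{itemize}
\end{Lem}
\begin{proof}
For any chain complex $C$ of abelian groups,
$$\RHom(G\otimes^{\mathbf L}C,\Pi)\simeq\RHom(G,\RHom(C,\Pi))\simeq\RHom(C,\RHom(G,\Pi))\simeq0.$$
Every chain complex of abelian groups is quasi-isomorphic to the sum of its homology groups. Taking $C=C_*(F)$ gives c. Taking $C$ to be a group shows that $(G\otimes C)\perp\Pi$ and $\Tor(G,C)\perp\Pi$. For $C=\Z_p$ with $p\in S$, one of these two groups has $\Z_p$ as a summand. So $\Z_p\perp\Pi$, which is a.

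Let $R=\Z[1/p:p\notin S]$. By a, $\Pi$ is a $\Z[1/p:p\in S]$-module, so $T\perp\Pi$ for every torsion $R$-module $T$. As $G$ is an $R$-module, so are the groups $\tilde H_i(K(G,n))$, and they are torsion if $G$ is. This proves b for torsion $G$. If $G$ is not torsion, then $C=\Q$ gives $\Q\perp\Pi$, and the sequence $0\to R\to\Q\to\Q/R\to0$ gives $R\perp\Pi$. Applying the first paragraph to $R$, we get $C=R\otimes C\perp\Pi$ for every $R$-module $C$. Again b follows.
\end{proof}

\begin{Lem}\label{RLem}
Nilpotent groups and finite solvable groups have property {\rm(R)}.
\end{Lem}
\begin{proof}
Let $\Gamma\ne1$ be a quotient of such a group $\pi$. As $\pi_{ab}$ maps onto $\Gamma_{ab}$, it suffices to map $\Gamma_{ab}$ non-trivially to $\Gamma$. This is clear if $\Gamma$ is abelian. If $\Gamma$ is nilpotent and not abelian, choose a non-central $z$ in its second center. Then $x\mapsto[x,z]$ is a non-trivial homomorphism from $\Gamma$ to its center. If $\Gamma$ is finite and solvable, then $\Gamma_{ab}$ maps onto some $\Z_p$, and $\Z_p$ embeds in $\Gamma$.
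\end{proof}

\begin{Lem}\label{GroupLem}
Let $G$ be the additive group of the localization of $\Z[i]$ at the prime ideal $(2+i)$. Let $J$ be the augmentation ideal of the group algebra $\Z_2[G]$ over the field with two elements. Then:
\begin{itemize}
\item[a.] $G$ is torsion-free of rank two and uniquely $2$-divisible;
\item[b.] every non-zero endomorphism of $G$ is injective, and its image has finite odd index;
\item[c.] $H_0(G;J)=0$ and $H^3(G;J)\ne0$.
\end{itemize}
\end{Lem}
\begin{proof}
The ring $G$ is a discrete valuation ring with uniformizer $5$, and $G/5^rG=\Z/5^r$. Part a is clear. For an additive endomorphism $\psi$, the map $x\mapsto\psi(x)-\psi(1)x$ vanishes on $\Z$. Since $G=\Z+5^rG$ for all $r$, its image lies in $\bigcap5^rG=0$. So $\psi$ is multiplication by $\psi(1)$, which gives b.

For c, we have $H_0(G;J)=J/J^2=G\otimes\Z_2=0$. Since $H^3(G;\Z_2)=0$, the group $H^3(G;J)$ maps onto $H^3(G;\Z_2[G])$. It remains to show that the latter is not zero.

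Write $G$ as a strictly increasing union of subgroups $G_n\cong\Z^2$. By the Milnor sequence, $H^3(G;\Z_2[G])$ contains $\varprojlim^1A_n$, where $A_n=H^2(G_n;\Z_2[G])$. Poincar\'e duality for the torus identifies $A_n$ with $H_0(G_n;\Z_2[G])=\Z_2[G/G_n]$, and the restriction $A_{n+1}\to A_n$ with the transfer. The transfer sends a coset of $G_{n+1}$ to the sum of the cosets of $G_n$ contained in it, so it is injective and not surjective. Thus the $A_n$ form a strictly decreasing sequence of countable groups, and
$$\varprojlim\nolimits^1A_n=\operatorname{coker}\big(A_1\to\varprojlim A_1/A_n\big).$$
This is not zero, because $\varprojlim A_1/A_n$ is uncountable.
\end{proof}

\end{document}
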